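\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{\it Remark}
\newcommand{\I}{{\mathbb I}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\rt}{\rightarrow}
\newcommand{\lt}{\leftarrow}

\begin{document}

\title[Discrete chiral fields and the Ernst equation]{Discrete integrable chiral fields in classical groups and a discrete elliptic Ernst equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an integrable discretization of the non-autonomous principal chiral field model that admits unitary, orthogonal and symplectic reductions in every dimension, alone or together with the involutive one. A second form of the same lattice equation discretizes the elliptic Ernst equation. We construct a Darboux transformation that respects the reductions, and prove convergence in both cases.
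\end{abstract}

\maketitle

\section{Introduction}

A discretization of an integrable equation should keep its Lax pair and its transformations. For chiral fields it should also keep the reductions, since most applications come from them. The non-autonomous chiral field model for a $GL(N,\C)$-valued function $\Phi$ has the hyperbolic form
\begin{equation}\label{cH}
(r\Phi_x\Phi^{-1})_x=(r\Phi_y\Phi^{-1})_y,\qquad r=\alpha(x+y)-\beta(x-y),
\end{equation}
and the elliptic form $(\rho\Phi_\rho\Phi^{-1})_\rho+(\rho\Phi_z\Phi^{-1})_z=0$. In the prolate spheroidal coordinates $\rho^2=(x^2-1)(1-y^2)$, $z=xy$, the latter reads
\begin{equation}\label{cE}
\big((x^2-1)\Phi_x\Phi^{-1}\big)_x+\big((1-y^2)\Phi_y\Phi^{-1}\big)_y=0,\qquad x>1,\quad |y|<1 .
\end{equation}
Both equations are integrable \cite{ZM,BZ}. They can be restricted to classical groups, for instance by $\Phi^\dagger\eta\Phi=\eta$, and further by the involutive constraint $\Phi^2=\I$. In this way \eqref{cH} with $U(1,1)$ or $U(1,2)$ gives the hyperbolic Ernst or Einstein--Maxwell equations. Equation \eqref{cE} for
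\begin{equation}\label{ernst}
\Phi=\frac1{\operatorname{Re}\mathcal E}\begin{bmatrix}1&\operatorname{Im}\mathcal E\\ \operatorname{Im}\mathcal E&|\mathcal E|^2\end{bmatrix},\qquad \operatorname{Re}\mathcal E>0,
\end{equation}
is the Ernst equation of stationary axisymmetric gravity \cite{Ern}.

The closest discrete results known to us are the following.
\begin{itemize}
\item For vector fields there are the autonomous hyperbolic model of Orfanidis \cite{Orf} and the non-autonomous one of Schief \cite{Sch}. Nieszporski, Doliwa and Santini \cite{NDS} studied the latter as a discrete Bianchi--Ernst system.
\item Dimakis and M\"uller-Hoissen \cite{DMH} discretized the autonomous $GL(N)$ model by a non-Abelian Toda equation, and noted that their method allows Euclidean signature. They found that it fails for orthogonal groups.
\item Yang--Baxter maps discretize a reduced form of the principal chiral model \cite{Tsu} and non-relativistic $\sigma$-models on Grassmannians \cite{KIP}.
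\item Cie\'sli\'nski, Mikhailov, Nieszporski and Nijhoff \cite{CMNN} constructed the Darboux transformation and the involutive reduction of Cherednik's four-point equation, which is autonomous and hyperbolic. They could add the unitary constraint only for $N=2$.
\end{itemize}
The paper \cite{CMNN} ends with two problems. The first asks for an integrable discretization of \eqref{cH} with reductions to classical groups and further involutive reductions. The second asks for an integrable discretization of the elliptic model, and in particular of the Ernst equation.

We answer both with five-point equations. Take the lattice $x=x_0+hm$, $y=y_0+hn$, with shifts $T_1,T_2$ in $m,n$, and put $\Delta_j=T_j-1$, $\nabla_j=1-T_j^{-1}$. To the edge from a vertex to its $T_j$-shift we attach
\[
K_j(\xi)=(\Delta_j\Phi)\,(\Phi+T_j\Phi-\xi\,\Delta_j\Phi)^{-1}.
\]
The two equations are
\begin{gather}
\nabla_1\big(rK_1(0)\big)=\nabla_2\big(rK_2(0)\big),\tag{H}\label{H}\\
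\nabla_1\big((x^2-1)K_1(x)\big)+\nabla_2\big((1-y^2)K_2(y)\big)=0,\tag{E}\label{E}
\end{gather}
where $r,x,y$ are evaluated at the midpoints of the edges. We prove the following.
\begin{enumerate}
\item Both equations have a Lax pair with a spectral parameter and a Darboux transformation (Section \ref{sLax}).
\item For every $N$, equation \eqref{H} preserves exactly the real, quaternionic, pseudo-unitary, orthogonal, symplectic and involutive constraints, in any combination. So does its Darboux transformation (Section \ref{sRed}).
\item Solutions of \eqref{H} converge to those of \eqref{cH} with order two (Section \ref{sHyp}).
\item For positive definite matrices, the Dirichlet problem for \eqref{E} has a unique admissible solution under an explicit necessary and sufficient condition. These solutions converge to those of \eqref{cE}, and the Ernst potential converges with order two (Section \ref{sEll}).
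\end{enumerate}

The algebraic tools are known. Both equations become, after a scalar substitution, the Toda-type star equation of the non-commutative cross-ratio equation of Bobenko and Suris \cite{BS2}. For scalar fields this equation and its Lax pair are treated in \cite{Adl,BS1,Sur}, and its vector version follows from Schief's system by eliminating a sublattice. The Darboux matrix comes from the refactorization used in \cite{GV}. Our handling of reductions follows the dilation technique of Burstall, Donaldson, Pedit and Pinkall \cite{BDPP}. What is new, to our knowledge, is that this equation contains the chiral models \eqref{cH} and \eqref{cE}, together with the resulting reduction and convergence theorems.

\section{A common form of the two discrete models}\label{sCom}

We assume that $\alpha,\beta$ are real and that $r\ne0$. For \eqref{E} we take $\alpha=1$, $\beta=-1$. By a solution we mean a $GL(N,\C)$-valued function for which all the inverses in the equation exist. The four neighbours of a vertex $v$, and the edges leading to them, are marked by arrows. The form of $r$ gives
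\begin{equation}\label{rsum}
r_\up+r_\dn=r_\rt+r_\lt .
\end{equation}
Put $\nu_{vw}=r$ on vertical edges and $\nu_{vw}=-r$ on horizontal ones, and consider
\begin{equation}\label{star}
\sum_{w\sim v}\nu_{vw}\,(X_v-X_w)^{-1}=0 .
\end{equation}
Define a real scalar function $\gamma$ by
\[
\frac{T_j\gamma}{\gamma}=\frac{\xi_j-1}{\xi_j+1},\qquad
(\xi_1,\xi_2)=\begin{cases}(0,0)&\text{for \eqref{H}},\\ (x,y)&\text{for \eqref{E}},\end{cases}
\]
again with midpoint values and with $\gamma=1$ at the origin. For \eqref{H} this is $\gamma=(-1)^{m+n}$.

\begin{lemma}\label{lem}
The substitution $X=\gamma\Phi$ turns \eqref{H} and \eqref{E} into \eqref{star}. More precisely,
\begin{equation}\label{ident}
2X_v\sum_{w\sim v}\nu_{vw}(X_v-X_w)^{-1}
=\nabla_1\big(r(1-\xi_1^2)K_1(\xi_1)\big)-\nabla_2\big(r(1-\xi_2^2)K_2(\xi_2)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $J_j=(X+T_jX)(X-T_jX)^{-1}$. We have
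\[
2X_v(X_v-X_w)^{-1}=\I+(X_v+X_w)(X_v-X_w)^{-1},
\]
and the last term changes sign when $v$ and $w$ are exchanged. By \eqref{rsum}, the left side of \eqref{ident} is therefore $\nabla_2(rJ_2)-\nabla_1(rJ_1)$. The definition of $\gamma$ gives
\[
J_j=\big(\xi_j(\Phi+T_j\Phi)-\Delta_j\Phi\big)\big(\Phi+T_j\Phi-\xi_j\Delta_j\Phi\big)^{-1}=\xi_j\I+(\xi_j^2-1)K_j(\xi_j).
\]
Finally $\nabla_1(r\xi_1)=\nabla_2(r\xi_2)$ in both cases.
\end{proof}

\section{The Lax pair}\label{sLax}

The wave function lives on the faces of the lattice. If $v$ is a corner of a face $f$, join $v$ to the centre of $f$ by a segment. The label $a_{vf}$ is the value at the midpoint of this segment of $\alpha(x+y)$ if the slope is $+1$, and of $\beta(x-y)$ if the slope is $-1$. When an edge $vw$ separates faces $f$ and $g$, we have
\[
a_{vf}=a_{wg},\qquad a_{vg}=a_{wf},
\]
and these two numbers are the values of $\alpha$ and $\beta$ at the midpoint of the edge.

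Let $E(X)=\{(Xp,p):p\in\C^N\}\subset\C^{2N}$ and $E_v=E(X_v)$. Since $X_v-X_w$ is invertible, $E_v\oplus E_w=\C^{2N}$. Let $A_{gf}$ act as $a_{vf}$ on $E_v$ and as $a_{wf}$ on $E_w$, that is,
\begin{equation}\label{A}
A_{gf}=a_{wf}\I+(a_{vf}-a_{wf})\begin{bmatrix}X_v\\ \I\end{bmatrix}(X_v-X_w)^{-1}\begin{bmatrix}\I&-X_w\end{bmatrix}.
\end{equation}
The linear problem is
\begin{equation}\label{Lax}
\Psi_g=\frac{\lambda-A_{gf}}{\lambda-\beta}\,\Psi_f\quad(g=T_1f),\qquad
\Psi_g=(\lambda-A_{gf})\,\Psi_f\quad(g=T_2f),
\end{equation}
with $\beta$ taken on the edge that is crossed.

\begin{theorem}\label{tLax}
The system \eqref{Lax} is compatible for all $\lambda$ if and only if $X$ satisfies \eqref{star}.
\end{theorem}

\begin{proof}
Fix $v$, and write $a_f=a_{vf}$ and $Z_w=(X_v-X_w)^{-1}$. In the basis formed by the columns of $\left[\begin{smallmatrix}X_v&\I\\ \I&0\end{smallmatrix}\right]$,
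\[
\lambda-A_{gf}=\begin{bmatrix}\lambda-a_f&(a_g-a_f)Z_w\\0&\lambda-a_g\end{bmatrix}.
\]
Two successive steps $f\to g\to k$ around $v$, across the edges $vw$ and $vw'$, give
\[
(\lambda-A_{kg})(\lambda-A_{gf})=(\lambda-a_g)
\begin{bmatrix}\lambda-a_f&(a_g-a_f)Z_w+(a_k-a_g)Z_{w'}\\0&\lambda-a_k\end{bmatrix}.
\]
There are two such paths from the south-west face to the north-east one. On each of them the factor $\lambda-a_g$ cancels the denominator in \eqref{Lax}, and the diagonal blocks are the same. The off-diagonal blocks are $r_\rt Z_\rt-r_\dn Z_\dn$ and $r_\up Z_\up-r_\lt Z_\lt$. Their equality is \eqref{star}.
\end{proof}

\subsection{The Darboux matrix}

Let $\Psi$ solve \eqref{Lax} on a simply connected part of the lattice, with $\Psi=\I$ on some face. Choose $\mu_1\ne\mu_2$, different from all the labels, and subspaces $W_1,W_2\subset\C^{2N}$. Put $W_{i,f}=\Psi_f(\mu_i)W_i$, and assume that $W_{1,f}\oplus W_{2,f}=\C^{2N}$ on every face. Let $S_f$ act as $\mu_i$ on $W_{i,f}$, and define
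\begin{equation}\label{DT}
{\mathbb D}_f(\lambda)=\lambda-S_f,\qquad \tilde E_v={\mathbb D}_f(a_{vf})\,E_v .
\end{equation}

\begin{theorem}\label{tDar}
The subspace $\tilde E_v$ does not depend on the choice of the face $f$ at $v$. If $\tilde E_v=E(\tilde X_v)$ with $\tilde X_v$ invertible, then $\tilde X$ solves \eqref{star}, with wave function ${\mathbb D}\Psi$. Hence $\tilde\Phi=\tilde X/\gamma$ solves \eqref{H}, respectively \eqref{E}.
\end{theorem}

\begin{proof}
Let the edge $vw$ separate $f$ and $g$, and put $A=A_{gf}$, $B=S_f-A$. On $W_{i,f}$ the operator $B$ equals $\mu_i-A$, so it maps $W_{i,f}$ onto $W_{i,g}$. Thus $B$ is invertible and $S_g=BS_fB^{-1}$. With $\tilde A=BAB^{-1}$ we get $S_g-\tilde A=B=S_f-A$ and
\[
S_gA-\tilde AS_f=(\tilde A+B)A-\tilde A(A+B)=0 .
\]
These two relations say that
\begin{equation}\label{refac}
(\lambda-S_g)(\lambda-A)=(\lambda-\tilde A)(\lambda-S_f).
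\end{equation}
The operator $\tilde A$ acts as $a_{vf}$ on $BE_v={\mathbb D}_f(a_{vf})E_v$, and as $a_{wf}$ on $BE_w={\mathbb D}_f(a_{wf})E_w$. Set $\lambda=a_{wf}=a_{vg}$ in \eqref{refac} and compare the images of the two sides. This gives ${\mathbb D}_g(a_{vg})E_v={\mathbb D}_f(a_{vf})E_v$, which is the first claim.

It follows that $\tilde E_v\oplus\tilde E_w=\C^{2N}$ and that $\tilde A$ is the matrix \eqref{A} of $\tilde X$. By \eqref{refac}, ${\mathbb D}\Psi$ is a fundamental solution of the new linear problem for generic $\lambda$. Theorem \ref{tLax} now applies.
\end{proof}

\section{Reductions to classical groups and involutive reductions}\label{sRed}

Let $\theta$ be the identity, complex conjugation, transposition or Hermitian conjugation. Consider maps
\begin{equation}\label{sigma}
\sigma(\Phi)=a\,\theta(\Phi)^{\epsilon}\,b,\qquad a,b\in GL(N,\C),\quad\epsilon=\pm1 .
\end{equation}
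For any family $\Sigma$ of such maps, let $\M\subset GL(N,\C)$ be their common fixed set. The constraints that can be imposed in this way include
\[
\bar\Phi=c^{-1}\Phi c,\quad \Phi^\dagger\eta\Phi=\eta,\quad \Phi^T\eta\Phi=\eta,\quad
\Phi^2=\pm\I,\quad \Phi^T=\pm\Phi,\quad \Phi^\dagger=\Phi .
\]
So $\M$ can be a general linear group over $\mathbb R$, $\C$ or $\mathbb H$, or any of
\[
U(p,q),\quad O(p,q),\quad O(k,\C),\quad O^*(2k),\quad Sp(2k,\mathbb R),\quad Sp(2k,\C),\quad Sp(p,q).
\]
It can also be the set of involutions in one of these groups. More generally, it can be the set $\{s(\Phi)=\Phi^{-1}\}$ for an involutive automorphism $s$ of the form \eqref{sigma}. Such sets contain the Cartan embeddings of the corresponding symmetric spaces.

\begin{theorem}\label{tRed}
Every $\M$ is compatible with \eqref{H}: if a solution lies in $\M$ at a vertex and at three of its neighbours, then it lies in $\M$ at the fourth neighbour. The same holds for \eqref{E} when all the maps in $\Sigma$ have $\epsilon=1$.
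\end{theorem}

\begin{proof}
Since $\nu$ is real, \eqref{star} is invariant under $X\mapsto a\,\theta(X)\,b$. It is also invariant under inversion, because $\sum_w\nu_{vw}=0$ and
\[
(X_v^{-1}-X_w^{-1})^{-1}=X_v-X_v(X_v-X_w)^{-1}X_v .
\]
Moreover $\sigma(\gamma\Phi)=\gamma\,\sigma(\Phi)$ whenever $\gamma=\pm1$ or $\epsilon=1$. So $\Phi$ and $\sigma(\Phi)$ satisfy the same equation on the five points, and they agree at four of them. Equation \eqref{star} determines the value at any one neighbour from the other four values, so they agree at the fifth point too.
\end{proof}

For a group $\M$ defined by a bilinear or sesquilinear form, $K_j(0)$ is the inverse Cayley transform of $(T_j\Phi)\Phi^{-1}$. Thus \eqref{H} is a conservation law in the Lie algebra of $\M$, as in the continuous case.

\subsection{Darboux transformations that preserve the constraints}

Each map \eqref{sigma} extends to a map $\hat\sigma$ on subspaces of $\C^{2N}$ with $\hat\sigma E(X)=E(\sigma(X))$. It is composed of the following operations:
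\begin{itemize}
\item the linear map $\diag(a,b^{-1})$, which gives $X\mapsto aXb$;
\item the exchange of the two blocks, which gives inversion;
\item complex conjugation;
\item the complement with respect to the form $p^Tq'-q^Tp'$, which gives transposition.
\end{itemize}
For $c\in\C$ put $c^\sigma=\bar c$ if $\theta$ involves conjugation, and $c^\sigma=c$ otherwise.

\begin{theorem}\label{tRedD}
In the setting of Theorem \ref{tRed}, let $\Phi$ be an $\M$-valued solution. Suppose that for every $\sigma\in\Sigma$ the map $(\mu,W)\mapsto(\mu^\sigma,\hat\sigma W)$ permutes the two pairs $(\mu_1,W_1)$ and $(\mu_2,W_2)$. Then the transform $\tilde\Phi$ of Theorem \ref{tDar} is $\M$-valued.
\end{theorem}

\begin{proof}
For complementary subspaces $V_1,V_2$ and nonzero numbers $c_1,c_2$, let $[c_1,V_1;c_2,V_2]$ be the operator that acts as $c_i$ on $V_i$. We claim that for every subspace $W$
\begin{equation}\label{dil}
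\hat\sigma\big([c_1,V_1;c_2,V_2]\,W\big)=[c_1^\sigma,\hat\sigma V_1;c_2^\sigma,\hat\sigma V_2]\,\hat\sigma W .
\end{equation}
This is clear for linear maps and for conjugation. For the complement, let $R=[c_1,V_1;c_2,V_2]$. Its adjoint is $R^*=[c_2,V_1^\perp;c_1,V_2^\perp]$, and $(RW)^\perp=(R^*)^{-1}W^\perp$. Since $c_1c_2(R^*)^{-1}=[c_1,V_1^\perp;c_2,V_2^\perp]$, the claim follows.

The labels are real and $\hat\sigma E_v=E_v$. Hence \eqref{dil} gives $\hat\sigma((\mu-A_{gf})W)=(\mu^\sigma-A_{gf})\hat\sigma W$. The pairs $(\mu_i,W_{i,f})$ are therefore permuted on every face. For a label $t$ we have ${\mathbb D}_f(t)=[t-\mu_1,W_{1,f};t-\mu_2,W_{2,f}]$, and \eqref{dil} shows that this operator commutes with $\hat\sigma$. So $\hat\sigma\tilde E_v=\tilde E_v$.
\end{proof}

\begin{remark}
Such data exist for every $\M$. Take real $\mu_1,\mu_2$ and $W_i=E(Y_i)$, where $Y_1,Y_2\in\M$ and $Y_1-Y_2$ is invertible, for example $Y_2=-Y_1$. On a finite domain, all the nondegeneracy assumptions hold when $\mu_1$ is large and $\mu_2/\mu_1$ is close to $1$.
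\end{remark}

\begin{corollary}
For every $N$ and every $r$, equation \eqref{H} with $\Phi^\dagger\eta\Phi=\eta$, with or without $\Phi^2=\I$, is a closed system with a Lax pair and a Darboux transformation. For $N=2,3$ this includes discrete hyperbolic Ernst and Einstein--Maxwell equations.
\end{corollary}

\subsection{Solutions}\label{sSol}

Let $\alpha=1$, $\beta=-1$. For constants $\zeta_j\ne\pm1$, the scalar function
\[
X=\Big(\frac{\zeta_1-1}{\zeta_1+1}\Big)^m\Big(\frac{\zeta_2-1}{\zeta_2+1}\Big)^n
\]
has $J_j=\zeta_j$, so it solves \eqref{star}. Substitution into \eqref{A} and \eqref{Lax} gives the wave function on the face to the north-east of $(m,n)$:
\begin{equation}\label{wave}
\psi=\begin{bmatrix}X&0\\0&1\end{bmatrix}
\left(\frac{\lambda\zeta_1+\zeta_2+M}{(\lambda+1)(\zeta_1-1)}\right)^{m}
\left(\frac{\lambda\zeta_2+\zeta_1+M}{\zeta_2-1}\right)^{n}\psi_0 ,
\end{equation}
where $\psi_0$ is constant and
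\[
M=\begin{bmatrix}\lambda+\zeta_1\zeta_2&-(1-\zeta_1)(1-\zeta_2)\\(1+\zeta_1)(1+\zeta_2)&-\lambda-\zeta_1\zeta_2\end{bmatrix}.
\]

For the matrix that is raised to the power $m$, the ratio $\tr^2/\det$ is
\[
\frac{4(\lambda\zeta_1+\zeta_2)^2}{(\zeta_1^2-1)(\lambda^2-1)} .
\]
It depends on $\lambda$ unless $\zeta_1=\zeta_2=0$. When $X$ is periodic in $m$, the ratio of the eigenvalues of the monodromy therefore depends on $\lambda$. So the spectral parameter cannot be removed by a local gauge transformation. Note also that $(\zeta_1,\zeta_2)=(x,y)$ gives $M^2=((\lambda+z)^2+\rho^2)\I$, which is the spectral curve of the continuous Ernst equation.

We now construct $U(N)$-valued solutions of \eqref{H}. Start from $\Phi=\diag(e^{i(k_jm+l_jn)})$ with $|k_j|,|l_j|<\pi$. For the $j$-th entry, let $(p_j,q_j)^T$ be the vector \eqref{wave} with $\zeta_1=-i\tan(k_j/2)$, $\zeta_2=-i\tan(l_j/2)$ and $\lambda=\mu\notin\mathbb R$. Take $\mu_1=\mu$ and $\mu_2=\bar\mu$. Let $W_{1,f}$ be spanned by $(p,q)\in\C^{2N}$, and let $W_{2,f}$ be its complement for the form $p^\dagger p'-q^\dagger q'$. The Sherman--Morrison formula turns \eqref{DT} into
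\[
\tilde\Phi=\left(\I+\frac{(\omega-1)\,\chi\chi^\dagger}{\chi^\dagger\chi+\omega\kappa+\bar\kappa}\right)\Phi,
\qquad \chi=p-Xq,\quad \kappa=\chi^\dagger Xq,\quad \omega=\frac{1-\mu}{1-\bar\mu},
\]
where $X=(-1)^{m+n}\Phi$. This is a unitary solution wherever $|p|\ne|q|$.

To preserve $\Phi^2=\I$ as well, start from a unitary involutive solution. Choose a nondegenerate $W_1$ that is invariant under $(p,q)\mapsto(q,p)$, and again take its complement for $W_2$.

\section{The continuum limit in the hyperbolic case}\label{sHyp}

Equation \eqref{H} is a leapfrog scheme with equal steps in space and time. This is the borderline case for stability, so we estimate differences along the diagonals.

\begin{theorem}\label{tHyp}
Let $\alpha,\beta$ be smooth, and let $\Phi$ be a smooth solution of \eqref{cH} near the triangle $y\ge0$, $|x|+y\le L$, on which $r\neq0$. Put $x_0=y_0=0$. Prescribe on the rows $n=0,1$ values that differ from $\Phi$ by $O(h^3)$. For small $h$ they extend to a unique solution $\Phi^h$ of \eqref{H} at all lattice points of the triangle, and
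\[
\max|\Phi^h-\Phi|\le Ch^2 .
\]
If the prescribed values lie in $\M$, then so does $\Phi^h$.
\end{theorem}

\begin{proof}
For a lattice function $\Phi$ and a vertex $v$, put $Z=(\Phi_v+\Phi_\dn)^{-1}$ and
\[
p=\frac{\Phi_\rt-\Phi_\dn}h,\quad q=\frac{\Phi_\lt-\Phi_\dn}h,\quad s=\frac{\Phi_\up-\Phi_\dn}h,\quad g(p)=(\I+hpZ)^{-1}p .
\]
Then $(\Phi_v+\Phi_\rt)^{-1}=Z-hZg(p)Z$, and similarly for $q$ and $s$. By \eqref{ident} and \eqref{rsum},
\begin{equation}\label{res}
\nabla_1(rK_1(0))-\nabla_2(rK_2(0))=-2h\,\Phi_vZ\,\big(r_\up g(s)-r_\rt g(p)-r_\lt g(q)\big)Z .
\end{equation}
So \eqref{H} is solved by $s=u(\I-hZu)^{-1}$, where $u=(r_\rt g(p)+r_\lt g(q))/r_\up$. This expression is smooth in $h$ and equals $p+q$ at $h=0$. Hence \eqref{H} takes the form
\begin{equation}\label{semi}
\Phi_\up-\Phi_\rt-\Phi_\lt+\Phi_\dn=h^2F(\Phi_v,\Phi_\dn,p,q;x,y,h).
\end{equation}
For small $h$, the function $F$ is bounded and Lipschitz, uniformly in $h$, on a fixed neighbourhood of the arguments taken by the smooth solution.

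For the smooth solution and a fixed centre, the left side of \eqref{res} is a smooth even function of $h$. It vanishes at $h=0$, and its $h^2$ coefficient vanishes by \eqref{cH}. So it is $O(h^4)$, and the bracket in \eqref{res} is $O(h^3)$. The smooth solution therefore satisfies \eqref{semi} up to $O(h^4)$.

Let $e=\Phi^h-\Phi$. Let $b_n$ be the maximum of $|e|$ on the rows $0,\dots,n$, and let $d_n$ be the maximum of $|e_{m\pm1,n}-e_{m,n-1}|/h$. While $b_n+d_n$ stays below a fixed small constant, the next row is defined, and \eqref{semi} gives
\[
d_{n+1}\le d_n+Ch(b_n+d_n)+Ch^3,\qquad b_{n+1}\le b_n+hd_{n+1}.
\]
Since $b_1+d_1=O(h^2)$, Gronwall's inequality gives $b_n+d_n\le Ch^2$ for $nh\le L$. This closes the induction for small $h$. The last assertion follows from Theorem \ref{tRed}.
\end{proof}

\section{The elliptic model and the Ernst equation}\label{sEll}

Let $Q$ be a closed rectangle in the region $x>1$, $|y|<1$, whose sides lie on lattice lines. In this section $\Phi$ is Hermitian and positive definite. We consider only edges with at least one interior endpoint, and write them as $vw$ with $w=T_jv$.

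Put $Y=|\gamma|\Phi$, so that $X=(-1)^nY$. We call $\Phi$ {\em admissible} if $Y_v>Y_w$ on all horizontal edges. This means $\Phi_v>\frac{x-1}{x+1}\Phi_w$, so the values of any continuous positive definite function on $Q$ are admissible for small $h$. On admissible functions with given boundary values, \eqref{star} is the Euler--Lagrange equation of
\[
{\mathcal S}=\sum_{\rm vertical}\log\det(Y_v+Y_w)-\sum_{\rm horizontal}\log\det(Y_v-Y_w).
\]

We shall use the convexity of $\mathcal S$ along geodesics of the positive cone. For terms of the first kind this property is known \cite{Sra}. Convex functionals play a similar role for circle and ring patterns; see \cite{BSp,Buc}.

The geodesics are $\Phi e^{tH}$ with $\Phi H$ Hermitian. We take $H=0$ on the boundary and put
\[
\|H\|^2=\sum_{vw}|H_v-H_w|^2,
\]
which is the discrete Dirichlet integral. Expansion in discrete sines gives the standard inequalities
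\begin{equation}\label{sob}
\sum_v|H_v|\le Ch^{-2}\|H\|,\qquad \max_v|H_v|\le C|\log h|^{1/2}\|H\| .
\end{equation}

\begin{lemma}
Along an admissible geodesic,
\begin{equation}\label{hess}
\ddot{\mathcal S}=\sum_{vw}\tr\Big[(Y_v\pm Y_w)^{-1}(H_v-H_w)^\dagger\,(Y_w^{-1}\pm Y_v^{-1})^{-1}(H_v-H_w)\Big],
\end{equation}
with the upper sign on vertical edges and the lower sign on horizontal ones. In particular $\ddot{\mathcal S}>0$ unless $H=0$.
\end{lemma}

\begin{proof}
Put $A=Y_v$, $B=\pm Y_w$ and $R=A+B$. Then $\dot A=AH_v=H_v^\dagger A$ and $\ddot A=H_v^\dagger AH_v$, and likewise for $B$. The four matrices
\[
A-AR^{-1}A,\quad AR^{-1}B,\quad BR^{-1}A,\quad B-BR^{-1}B
\]
all equal $(A^{-1}+B^{-1})^{-1}$. Therefore
\[
\ddot R-\dot RR^{-1}\dot R=(H_v-H_w)^\dagger(A^{-1}+B^{-1})^{-1}(H_v-H_w).
\]
Now use $\frac{d^2}{dt^2}\log\det R=\tr R^{-1}(\ddot R-\dot RR^{-1}\dot R)$. By admissibility, both matrices in \eqref{hess} that are built from $Y$ are positive definite.
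\end{proof}

\subsection{The Dirichlet problem}

\begin{theorem}\label{tDir}
Prescribe positive definite values on the boundary of $Q$. Equation \eqref{E} has an admissible solution with these values if and only if $Y_{\rm left}>Y_{\rm right}$ at the two ends of every interior row. This solution is unique, and it is real if the data are real.
\end{theorem}

\begin{proof}
The condition is clearly necessary. If it holds, linear interpolation of $Y$ along the rows is admissible. Every admissible function satisfies $Y_{\rm right}<Y_v<Y_{\rm left}$, so the admissible set has compact closure in the product of the positive cones. On this set the vertical terms of $\mathcal S$ are bounded and the horizontal terms are bounded below. At its boundary one of the horizontal terms tends to $+\infty$. So $\mathcal S$ has a minimum, which solves \eqref{E}.

For $0\le t\le1$, the weighted geometric mean $A(A^{-1}B)^t$ of positive definite matrices is monotone in $A$ and $B$, and jointly homogeneous \cite{KA}. Hence the geodesic between two admissible functions is admissible. By \eqref{hess}, its two ends cannot both be critical points unless they coincide. Reality follows from uniqueness.
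\end{proof}

\begin{theorem}\label{tEll}
Let $\Phi$ be a smooth positive definite solution of \eqref{cE} on $Q$. For small $h$, the admissible solution $\Phi^h$ of \eqref{E} with the same boundary values exists. Writing $\Phi^h=\Phi e^H$, we have
\[
\|H\|\le Ch,\qquad \max|\Phi^h-\Phi|\le Ch|\log h|^{1/2}.
\]
\end{theorem}

\begin{proof}
Fix $\ell$ and consider the ball $\|H\|\le\ell h$. By \eqref{sob}, the functions $\Phi e^{H}$ in this ball tend uniformly to $\Phi$ as $h\to0$, so they are admissible for small $h$. The factor $|\gamma_v|$ cancels in each term of \eqref{hess}, and $|\gamma_w/\gamma_v|$ is bounded above and below. So $\ddot{\mathcal S}\ge c\|H\|^2$ along $\Phi e^{tH}$, $0\le t\le1$, with $c>0$ independent of $\ell$ and of small $h$.

For the smooth solution, $K_j=\frac h2(\partial_j\Phi)\Phi^{-1}+h^2k_j$ at the midpoints, with $k_j$ smooth in $x,y,h$. Hence the left side of \eqref{E} is $O(h^3)$. By \eqref{ident} and \eqref{sob},
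\[
|\dot{\mathcal S}(0)|\le Ch^3\sum_v|H_v|\le C_1h\|H\| .
\]
Take $\ell>2C_1/c$. Then ${\mathcal S}(\Phi e^H)>{\mathcal S}(\Phi)$ on the boundary of the ball. So $\mathcal S$ has a critical point inside the ball, and it is $\Phi^h$ by Theorem \ref{tDir}.
\end{proof}

Theorems \ref{tLax}, \ref{tDar}, \ref{tDir} and \ref{tEll} also hold, with the same proofs, for the constant choice $\xi_1=\sqrt2$, $\xi_2=0$, $\alpha=-\beta=1$. This gives the discretization $\nabla_1K_1(\sqrt2)+\nabla_2K_2(0)=0$ of the autonomous elliptic model.

\subsection{The Ernst equation in the case $N=2$}

Let $\Phi^h$ be a real admissible solution of \eqref{E} with $N=2$. Write $\Phi^h=e^{\varphi}G$ with $\det G=1$, and define the discrete Ernst potential from $G$ by \eqref{ernst}. On an edge put
\[
k=|\gamma_w/\gamma_v|\,e^{\varphi_w-\varphi_v},\qquad \tau_{vw}=\tr(G_v^{-1}G_w).
\]
Then $\det(Y_v\pm Y_w)=|\gamma_v\gamma_w|e^{\varphi_v+\varphi_w}(k+k^{-1}\pm\tau_{vw})$. Varying $G$ at fixed $\varphi$ shows that $G$ is a critical point of
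\[
{\mathcal I}=\sum_{vw}c_{vw}\,\tau_{vw},\qquad c_{vw}=(k+k^{-1}\pm\tau_{vw})^{-1}>0,
\]
where the weights $c_{vw}$ are held fixed. Since $\tau$ is twice the polarization of the determinant, this means that for some scalars $F_v$
\begin{equation}\label{bianchi}
\sum_{w\sim v}c_{vw}\,G_w=F_v\,G_v,\qquad \det G=1 .
\end{equation}
This is a self-adjoint five-point equation for a unit vector in Minkowski $3$-space. A scheme of this type was suggested in \cite{CMNN} for the autonomous case. Here the weights involve the auxiliary scalar $\varphi$, whose equation is the trace of \eqref{E}.

\begin{theorem}\label{tErnst}
In Theorem \ref{tEll}, let $\Phi$ have the form \eqref{ernst}. Then $G=\Phi e^{H^0}$ with $\|H^0\|\le Ch^2$. In particular, the discrete Ernst potential differs from $\mathcal E$ by at most $Ch^2|\log h|^{1/2}$.
\end{theorem}

\begin{proof}
We have $\varphi=\frac12\tr H$, and $H^0$ is the traceless part of $H$. Since $|H_v-H_w|\le\|H\|\le Ch$, we get $|G_v-G_w|\le Ch$ and
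\[
\tau_{vw}-2=-\det(G_v-G_w)=O(h^2).
\]
For $\varphi=0$ and $\tau=2$ the weights become $c^0=(x^2-1)/4$ on horizontal edges and $c^0=(1-y^2)/4$ on vertical ones. Therefore
\begin{equation}\label{cc}
|c_{vw}-c^0_{vw}|\le C\big(|H_v-H_w|+h^2\big),\qquad \sum_{vw}|c_{vw}-c^0_{vw}|^2\le Ch^2 .
\end{equation}

Evaluate $\mathcal I$ along $G^t=\Phi e^{tH^0}$, with the weights $c_{vw}$ fixed. Then $\dot{\mathcal I}(1)=0$, and
\[
\ddot{\mathcal I}=\sum_{vw}c_{vw}\tr\big[(G_v^t)^{-1}(H^0_v-H^0_w)^\dagger G^t_w(H^0_v-H^0_w)\big]\ge c\|H^0\|^2 .
\]
Also
\[
\dot{\mathcal I}(0)=\sum_{vw}c_{vw}\tr\big[j_{vw}(H^0_w-H^0_v)\big],\qquad j_{vw}=\tfrac12(\Phi_v^{-1}\Phi_w-\Phi_w^{-1}\Phi_v),
\]
because $j_{vw}$ is the traceless part of $\Phi_v^{-1}\Phi_w$.

Since $j_{vw}=O(h)$, replacing $c_{vw}$ by $c^0_{vw}$ changes this sum by at most $Ch^2\|H^0\|$, by \eqref{cc}. After this replacement we sum by parts. The coefficient of $H^0_v$ is $-\nabla_1(c^0j)-\nabla_2(c^0j)$, a smooth even function of $h$ that vanishes at $h=0$. Its $h^2$ coefficient is a multiple of the left side of \eqref{cE} conjugated by $\Phi$, so the function is $O(h^4)$. By \eqref{sob}, $|\dot{\mathcal I}(0)|\le Ch^2\|H^0\|$. Thus
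\[
c\|H^0\|^2\le\dot{\mathcal I}(1)-\dot{\mathcal I}(0)\le Ch^2\|H^0\| ,
\]
and the uniform estimate follows from \eqref{sob}.
\end{proof}

As an example, replace $\xi_1=x$ by $x+\delta h$ in the definition of $\gamma$. The new function still solves \eqref{star}. Its ratio to $\gamma$ is, up to a constant factor,
\[
f_\delta=\frac{\Gamma(\frac{x-1}h+\frac12+\delta)\,\Gamma(\frac{x+1}h+\frac12)}{\Gamma(\frac{x-1}h+\frac12)\,\Gamma(\frac{x+1}h+\frac12+\delta)},
\]
which tends to $\big(\frac{x-1}{x+1}\big)^\delta$ as $h\to0$. So $\diag(f_{-\delta},f_\delta)$ solves \eqref{E} exactly and discretizes the Zipoy--Voorhees family. For $\delta=1$ it is rational and discretizes the Schwarzschild solution. Theorems \ref{tDar} and \ref{tRedD} produce further real symmetric solutions from any real symmetric one.

\section{Conclusions}

Equation \eqref{H} answers the first question of \cite{CMNN}: it is integrable, allows any real nonvanishing $r$ of the form \eqref{cH}, and keeps the classical groups and their involutions exactly. Equation \eqref{E} answers the second: it is an integrable and convergent discretization of the elliptic model, and for real symmetric $2\times2$ matrices of the Ernst equation.

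Several points remain open. The condition $\det\Phi=1$ is not of the form \eqref{sigma} for $N\ge3$, so we obtain $U(p,q)$ and $GL(N)$ rather than their special subgroups. In the continuous model this makes no difference, since the determinant decouples. In the elliptic case only the constraints with $\epsilon=1$ are exact. The Ernst equation therefore carries the auxiliary scalar $\varphi$, and the elliptic Einstein--Maxwell constraint holds only in the limit given by Theorem \ref{tEll}. We do not know an integrable elliptic scheme with values exactly in $U(N)$. Finally, we have not treated domains that touch the axis, or the convergence of the Darboux transformations themselves.

\end{document}
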